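\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}

\begin{document}
\title{Locus configurations of $A$ type and a quadratic equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short self-contained proof of the Chalykh--Veselov
classification of the locus configurations of $A$ type. The locus
conditions of the lowest order say that one number is the same for all
vectors of the configuration, and this reduces the classification to a
quadratic equation. All dimensions, and both the rational and the
trigonometric potentials, are treated at once. We also give a direct
proof of the related results on $\vee$-systems of $A$ type.
\end{abstract}
\maketitle

\section{Introduction}

In the paper \cite{CV} Chalykh and Veselov determined when the vectors
$\mu_ie_i-\mu_je_j$, taken with integer multiplicities, form a locus
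configuration. Their list contains a family which does not give a
$\vee$-system, so the link between Calogero--Moser operators and the
WDVV equations noticed in \cite{V1} has exceptions. Here we give a
simpler proof of this classification, which is Theorem 1 of \cite{CV}.

The original proof, the only one known to us, goes from small
subsystems to large ones. A theorem from \cite{CFV} reduces the problem
to two-dimensional subsystems. The admissible triples of vectors are
then found by solving a separate polynomial system for each of three
patterns of multiplicities, and the four resulting types of triples are
fitted together for $n=4$. The fitting for $n>4$ and the check of the
trigonometric conditions are left to the reader.

We neither classify triples nor fit them together. After multiplication
by a suitable factor the first locus condition says that a certain
number takes a common value on the whole configuration. Once one of the
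$\mu_i^2$ is fixed, all those different from it are therefore roots of
one quadratic equation, and the list can be read off from its roots.
The complete argument is in section 3 and uses only the definition of
the locus conditions.

Section 4 is not needed for the classification. It contains short
proofs of the known description of the $\vee$-systems of $A$ type,
which includes Theorem 2 of \cite{CV}, and of the fact that the
exceptional family is not among them.

\section{Calogero--Moser potentials and locus conditions}

Let $\mathcal A\subset\mathbb C^n$ be a finite set of pairwise
noncollinear vectors $\alpha$ with $(\alpha,\alpha)\ne0$ and with
positive integer multiplicities $m_\alpha$. The generalised
Calogero--Moser operator $-\Delta+u$ has the potential
\begin{equation}\label{u}
u(x)=\sum_{\alpha\in\mathcal A}m_\alpha(m_\alpha+1)(\alpha,\alpha)\,
f\bigl((\alpha,x)\bigr),
\end{equation}
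where $f(z)=z^{-2}$ in the rational case and
$f(z)=\omega^2/\sin^2\omega z$ in the trigonometric case. In both cases
$f$ is even, and $f(z+p)=f(z)$ for each pole $p$ of $f$.

The potential is singular on the hyperplanes $(\alpha,x)=p$. The
\emph{locus conditions} \cite{CFV,CV} require it to be symmetric up to
the order $2m_\alpha$ under the reflection in each of them:
\begin{equation}\label{loc}
u(x+t\alpha)-u(x-t\alpha)=O(t^{2m_\alpha}),\qquad t\to0,
\end{equation}
for generic $x$ on the hyperplane. In other words, the Laurent series
of $u(x+t\alpha)$ must contain no odd powers $t^r$ with $r<2m_\alpha$.
Then $\mathcal A$ is called a \emph{locus configuration}. In the
trigonometric case $\mathcal A$ is also required to generate a lattice
of rank at most $n$. For the role of these conditions in algebraic
integrability and in Huygens' principle we refer to \cite{CFV}.

The first non-Coxeter examples are due to Veselov, Feigin and Chalykh
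\cite{VFC,CFV}. They are the cases (2) and (3) of Theorem \ref{main}
below, while the case (4) was discovered in \cite{CV}. Gaiotto and
Rap\v{c}\'ak \cite{GR} later found operators which contain all these
cases. They describe three species of particles with parameters
$\epsilon_1+\epsilon_2+\epsilon_3=0$, the coupling of the species $a$
and $b$ being proportional to $1/\epsilon_a\epsilon_b$. Berest and
Chalykh \cite{BC} placed these operators in a wider theory of locus
configurations, again working with two-dimensional subsystems. Thus the
relation (i) below can already be seen in the formula of \cite{GR}. Our
point is that it follows at once from the locus conditions and makes
the case analysis unnecessary.

\section{Classification in type $A$}

Let $n\ge3$ and let $\mathcal A\subset\mathbb C^n$ consist of the
vectors
\begin{equation}\label{A}
\alpha_{ij}=\mu_ie_i-\mu_je_j,\qquad 1\le i<j\le n,
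\end{equation}
with positive integer multiplicities $m_{ij}=m_{ji}$. We put
$k_i=\mu_i^2$ and assume, as in \cite{CV}, that
$$
k_i\ne0,\qquad (\alpha_{ij},\alpha_{ij})=k_i+k_j\ne0 .
$$
The numbers $k_i$ determine the vectors up to changes of sign of the
coordinates. The lattice requirement always holds, because all
$\alpha_{ij}$ are sums of the $n-1$ independent vectors
$\alpha_{i,i+1}$.

\begin{prop}\label{crit}
In both the rational and the trigonometric case the locus conditions
for the system \eqref{A} are equivalent to the following two:
\begin{itemize}
\item[(i)] the numbers $C_{ij}=m_{ij}(m_{ij}+1)\,k_ik_j(k_i+k_j)$,
$i\ne j$, have a common value $C$;
\item[(ii)] $m_{ij}=1$ whenever $k_i\ne k_j$.
\end{itemize}
\end{prop}

\begin{proof}
In the coordinates $y_i=\mu_ix_i$ we have
$$
u=\sum_{i<j}\frac{C_{ij}}{k_ik_j}\,f(y_i-y_j).
$$
The shift by $t\alpha_{ij}$ adds $k_it$ to $y_i$, subtracts $k_jt$ from
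$y_j$ and fixes the other coordinates. Let $x$ lie on a singular
hyperplane $y_i-y_j=p$ and put $z_l=y_i-y_l$ for $l\ne i,j$. Up to
terms independent of $t$, the function $u(x+t\alpha_{ij})$ equals
$$
\frac{C_{ij}}{k_ik_j}f\bigl((k_i+k_j)t\bigr)+
\sum_{l\ne i,j}\left(\frac{C_{il}}{k_ik_l}f(z_l+k_it)
+\frac{C_{jl}}{k_jk_l}f(z_l-k_jt)\right).
$$
The first term is even in $t$. The sum is regular at $t=0$ for generic
$x$, and for odd $r$ its coefficient of $t^r$ is
$$
\sum_{l\ne i,j}\bigl(C_{il}k_i^{r-1}-C_{jl}k_j^{r-1}\bigr)
\frac{f^{(r)}(z_l)}{r!\,k_l}.
$$
The $z_l$ are independent variables on the hyperplane and $f^{(r)}$ is
not constant, so this vanishes identically if and only if each bracket
does. Hence the locus conditions are
\begin{equation}\label{eq}
C_{il}k_i^{r-1}=C_{jl}k_j^{r-1},\qquad r=1,3,\dots,2m_{ij}-1,
\end{equation}
for all distinct $i,j,l$. For $r=1$ they say that $C_{il}$ is unchanged
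when either index is replaced, which is (i). Since $C\ne0$, the
remaining equations say that $k_i^2=k_j^2$ whenever $m_{ij}>1$. Since
$k_i+k_j\ne0$, this is (ii).
\end{proof}

\begin{theorem}[Chalykh--Veselov \cite{CV}]\label{main}
The system \eqref{A} satisfies the rational, or equivalently the
trigonometric, locus conditions if and only if after a renumbering of
the coordinates the sequence $(\mu_1^2,\dots,\mu_n^2)$ is one of the
following:
\begin{itemize}
\item[(1)] $(k,\dots,k)$, with $m_{ij}=m$ for all $i,j$;
\item[(2)] $(k,\dots,k,\,mk)$, with $m_{ij}=m$ for $i,j\le n-1$;
\item[(3)] $(k,\dots,k,\,(-1-m)k)$, with $m_{ij}=m$ for $i,j\le n-1$;
\item[(4)] $(k,\dots,k,\,mk,\,(-1-m)k)$, with $m_{ij}=m$ for
$i,j\le n-2$;
\item[(5)] $(a,b,c)$, with $n=3$ and $a+b+c=0$.
\end{itemize}
Here $k\ne0$, $m$ is a positive integer, and all multiplicities not
specified are equal to $1$.
\end{theorem}

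\begin{proof}
Assume (i) and (ii). Then every $k_j$ different from $k_1$ is a root of
the quadratic equation
\begin{equation}\label{quad}
2k_1z(z+k_1)=C .
\end{equation}

If all the $k_i$ are distinct, then $k_2,\dots,k_n$ are distinct roots
of \eqref{quad}, so $n=3$ and $k_2+k_3=-k_1$. Together with (ii) this
is the case (5).

Otherwise take any repeated value $k$, number the coordinates so that
$k_1=k_2=k$, and put $m=m_{12}$. Then $C=C_{12}=2m(m+1)k^3$, and
\eqref{quad} becomes
$$
(z-mk)\bigl(z+(m+1)k\bigr)=0 .
$$
In particular, every $k_j$ is an integer multiple of any repeated
value. Two different repeated values would thus be integer multiples of
each other, hence opposite, which is excluded by $k_i+k_j\ne0$. So the
values other than $k$ are among $mk$ and $(-1-m)k$, and each of them
occurs only once. We have $m_{ij}=m$ when $k_i=k_j=k$ by (i), and
$m_{ij}=1$ for all other pairs by (ii). These are the cases (1)--(4).

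Conversely, (ii) holds for every system in the list. If $a+b+c=0$, then
$2ab(a+b)=-2abc$ is symmetric in $a,b,c$, which gives (i) in the case
(5). In the cases (1)--(4) the same identity for
$(a,b,c)=(k,mk,(-1-m)k)$ gives $C_{ij}=2m(m+1)k^3$ for the pairs whose
multiplicity is not specified. The remaining pairs have $k_i=k_j=k$ and
$m_{ij}=m$, and give the same value.
\end{proof}

The assumptions $n\ge3$ and $m_{ij}\ge1$ are implicit in \cite{CV} and
lose nothing. For $n=2$ there is no condition to check. If zero
multiplicities are allowed, then \eqref{eq} with $r=1$ shows that
$m_{ij},m_{il}>0$ implies $m_{jl}>0$. The system then splits into
mutually orthogonal parts, each of which is a single vector or a system
from the list.

\section{Relation to $\vee$-systems and WDVV equations}

Let $\mathfrak A$ be a finite set of noncollinear covectors on a vector
space $V$. For a plane $\Pi\subset V^*$ put
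$$
G=\sum_{\alpha\in\mathfrak A}\alpha\otimes\alpha,\qquad
G_\Pi=\sum_{\alpha\in\mathfrak A\cap\Pi}\alpha\otimes\alpha .
$$
The set $\mathfrak A$ is a \emph{$\vee$-system} \cite{V1} if $G$ is
non-degenerate and $G_\Pi(\alpha^\vee,\cdot)$ is a multiple of $\alpha$
for all $\Pi$ and all $\alpha\in\mathfrak A\cap\Pi$, where
$\alpha^\vee$ is defined by $G(\alpha^\vee,\cdot)=\alpha$. Veselov
\cite{V1,V2} proved that for a $\vee$-system the function
$$
F=\sum_{\alpha\in\mathfrak A}\alpha(y)^2\log\alpha(y)^2
$$
satisfies the generalised WDVV equations
$F_iF_l^{-1}F_j=F_jF_l^{-1}F_i$, where
$(F_i)_{pq}=\partial_i\partial_p\partial_qF$, and that the converse is
true for real systems spanning $V^*$.

We consider the systems
\begin{equation}\label{w}
\sqrt{w_{ij}}\,(y_i-y_j),\qquad 1\le i<j\le n,\qquad
w_{ij}=w_{ji}\ne0,
\end{equation}
on $V=\mathbb C^n/\mathbb C(1,\dots,1)$. From now on $e_i$ denotes the
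basis corresponding to the coordinates $y_i$.

The following result is known. Its first part, with $y_n=0$ and
$c_n=1$, is Theorem 2 of \cite{CV}, proved there by inverting the
matrix of $G$. Feigin and Veselov \cite{FV} derived it by restricting
root systems. The converse is in \cite{CV} for $n=4$ and appears for
general $n$, in terms of orthocentric simplices, in \cite{GLP}. The
vectors $v$ used below are the normals familiar from the Lauricella
systems of \cite{CHL}.

\begin{theorem}\label{vee}
If $w_{ij}=c_ic_j$ with $c_1+\dots+c_n\ne0$, then \eqref{w} is a
$\vee$-system. For $n\ge4$ every $\vee$-system \eqref{w} has this form.
\end{theorem}

\begin{proof}
Let $w_{ij}=c_ic_j$. For a set of indices $I$ let $G_I$ be the part of
$G$ coming from the pairs inside $I$. If $i,j\in I$ and
$v=e_i/c_i-e_j/c_j$, then
\begin{equation}\label{GI}
G_I(v,y)=\sum_{p,q\in I}c_pc_qv_p(y_p-y_q)
=\Bigl(\sum_{q\in I}c_q\Bigr)(y_i-y_j).
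\end{equation}
The covectors $y_i-y_j$ span $V^*$, so the case $I=\{1,\dots,n\}$ shows
that $G$ is non-degenerate and that $(y_i-y_j)^\vee$ is proportional to
$v$. A plane $\Pi$ through $y_i-y_j$ contains either the three
covectors with indices in some $I=\{i,j,l\}$, or at most one further
covector of the system, whose indices lie outside $I=\{i,j\}$ and which
therefore vanishes on $v$. In both cases $G_\Pi(v,\cdot)=G_I(v,\cdot)$,
and \eqref{GI} is the $\vee$-condition.

Conversely, let \eqref{w} be a $\vee$-system with $n\ge4$ and let
$v=(y_i-y_j)^\vee$. For distinct $i,j,l,q$ the condition for the plane
spanned by $y_i-y_j$ and $y_l-y_q$ gives $v_l=v_q$. So $v$ is
represented by a non-zero vector $ae_i-be_j$, and $G(v,e_l)=0$ reads
$aw_{il}=bw_{jl}$ for all $l\ne i,j$. Hence
\begin{equation}\label{prod}
w_{il}w_{jq}=w_{iq}w_{jl}\qquad\text{for distinct }i,j,l,q.
\end{equation}
It follows that $w_{1i}w_{1j}/w_{ij}$ is the same for all $1<i<j$.
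Denoting it by $c_1^2$ and putting $c_i=w_{1i}/c_1$ for $i>1$, we get
$w_{ij}=c_ic_j$. Finally, $\sum c_i\ne0$ by \eqref{GI}, since $G$ is
non-degenerate.
\end{proof}

The construction of \cite{V1} assigns to a locus configuration the
covectors $\sqrt{m_\alpha}\,\alpha$. For the system \eqref{A} in the
coordinates $y_i=\mu_ix_i$ this is \eqref{w} with $w_{ij}=m_{ij}$, so
only the multiplicities matter. We recover Proposition 2 of \cite{CV}.

\begin{prop}
The configurations of Theorem \ref{main} give $\vee$-systems, except in
the case {\rm(4)} with $n\ge4$ and $m>1$. In that case both the
$\vee$-conditions and the WDVV equations for $F$ fail.
\end{prop}

\begin{proof}
In the exceptional case $m_{12}m_{n-1,n}=m$ and $m_{1,n-1}m_{2n}=1$,
which contradicts \eqref{prod}. The system is real in the coordinates
$y_i$, so Veselov's converse applies to $F$. In the cases (2) and (3)
we use Theorem \ref{vee} with $c_1=\dots=c_{n-1}=\sqrt m$ and
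$c_n=1/\sqrt m$. In the remaining cases all the multiplicities are
equal, and we take equal $c_i$.
\end{proof}

\end{document}
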